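\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\gv}{\operatorname{g}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\IN}{\textup{\textsc{in}}}
\newcommand{\OUT}{\textup{\textsc{out}}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\title[Large nim values in the Game of Cycles]{Large nim values in the Game of Cycles:\\ the Grundy values of trees are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A46; Secondary 05C05, 05C57, 05C80}
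\keywords{Game of Cycles, Game of Arrows, Sprague--Grundy theory, trees, random trees}

\begin{document}

\begin{abstract}
In the Game of Cycles on a tree, two players alternately orient edges, sinks and sources are forbidden, and whoever cannot move loses. Xu recently showed by computer that every Grundy value up to $63$ occurs on a tree, and conjectured that the values are unbounded. We prove that they are, and we find their order of growth: the largest Grundy value of a tree with $n$ vertices lies between $n/23-O(1)$ and $n$. Our trees are explicit and have only two branch vertices.

It follows that the first player wins on almost every tree, and that the parity conjecture fails for asymptotically half of all trees. This answers a question of Xu. Whether every non-negative integer is the Grundy value of a tree remains open.
\end{abstract}

\maketitle

\section{Introduction}

In Su's \emph{Game of Cycles}~\cite{Su,Alvarado}, two players alternately draw arrows on the edges of a plane graph. No vertex may end up with all its edges pointing in, or with all of them pointing out. On a tree there is no cycle to complete, so the first player without a legal move loses. Following Mathews~\cite{Mathews}, we call this the \emph{Game of Arrows}. We write $\gv(T)$ for the Grundy value of the empty board on a tree $T$, and $\m(T)$ for the number of \emph{markable} edges, those not incident with a leaf.

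Partly played boards with large Grundy values are easy to find, but empty boards are another matter. Fokkink and Zandee~\cite{FZ} asked for any graph of value at least~$4$. For trees, the \emph{parity conjecture} predicted that $\gv(T)=0$ precisely when $\m(T)$ is even, and Mathews~\cite{Mathews} confirmed this for an infinite family of spiders. Xu~\cite{Xu} refuted the conjecture. By gluing together spiders found in a computer search, Xu also obtained trees of every value from $0$ to $63$, and proposed the following.

\begin{conjecture}[{Xu~\cite[Conjecture~11.1]{Xu}}]\label{conj:xu}
The set $\G=\{\gv(T):T\text{ a tree}\}$ is unbounded. More strongly, it contains every non-negative integer.
\end{conjecture}

To our knowledge, no tree of value above $63$ was known. We prove the first assertion, with the optimal order of growth. We do not prove the second.

\subsection*{Two sequences at different speeds}
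A tree of value at least $g$ needs first moves of all the values $0,\dots,g-1$. A path does not provide them. Its first moves have the values $a\oplus b$ with $a+b$ fixed, where $\oplus$ is nim-addition, and these all have one parity.

Now attach a \emph{fork}, made of a short leg and a long leg, at each end of the path. A move on the path still has a value $a\oplus b$, but $a$ and $b$ now run through sequences that depend on the forks. We show that a short leg with $7$ markable edges makes its sequence run \emph{backwards}, while a short leg with $5$ markable edges makes part of its sequence run forwards at \emph{half speed}. With one fork of each kind, $a$ and $b$ move in the same direction along the path, one twice as fast as the other. As in the Gray code, the map $n\mapsto 2n\oplus n$ is a bijection modulo every power of two. So every small value appears near the point where $a$ overtakes $b$.

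\subsection*{Main results}

\begin{mainthm}\leavevmode
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item \textup{(Unbounded values.)} For every $g\ge1$ there is a tree with at most $23g+2500$ vertices whose Grundy value is at least $g$. It has two vertices of degree $3$ and none of larger degree.
\item \textup{(Order of growth.)} The largest Grundy value $\gamma(n)$ of a tree with $n\ge3$ vertices satisfies
\[
\Bigl\lfloor\frac{n-2500}{23}\Bigr\rfloor\le\gamma(n)\le n-3 .
\]
\item \textup{(Many values.)} For every $r\ge9$, the set $\G$ meets $[2^r,2^{r+5})$ and has at least $2^{\lfloor (r-9)/5\rfloor}$ elements below $2^r$.
\item \textup{(Random trees.)} Let $T$ be uniformly distributed among the unlabelled trees with $n$ vertices. As $n\to\infty$, we have $\max_v\Pr(\gv(T)=v)\to0$, and the probability that $T$ violates the parity conjecture tends to $1/2$.
\end{enumerate}
\end{mainthm}

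Part (D) answers \cite[Question~11.5]{Xu}, and confirms the heuristic offered there. For comparison, Xu's census gives a proportion of $0.088\%$ at $n=20$.

\subsection*{A word on method}
No computer calculation is used. Our starting point is the recursion for spider positions in~\cite{Mathews,Xu}. Some of the preparatory formulas in Sections~\ref{sec:blocked} and~\ref{sec:onefree} overlap with Mathews's evaluation of partly marked spiders and with \cite[Sections~8 and~9]{Xu}; we prove all of them in the form we need. The main new steps are Theorems~\ref{thm:seven} and~\ref{thm:five} and their combination in Section~\ref{sec:large}. We have not optimised the constants.

\subsection*{Organisation}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:blocked}, \ref{sec:onefree} and~\ref{sec:forks} evaluate positions around a vertex of degree $3$ with no, one and two untouched legs. Section~\ref{sec:large} proves (A)--(C), and Section~\ref{sec:random} proves (D). Section~\ref{sec:open} describes what is left open.

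\section{Preliminaries}\label{sec:prelim}

\subsection{Grundy values and pairs}
By an \emph{option} of a position we mean the Grundy value of a position reachable from it in one move. The Grundy value is the least non-negative integer that is not an option. It is at most the number of moves that can still be made, and the value of a disjunctive sum is the nim-sum of the values of its parts~\cite{Siegel}. We often use $|a-b|\le a\oplus b\le a+b$.

We call $\pr q=\{2q,2q+1\}$ a \emph{pair}, and say that it is \emph{filled} if both of its members are options. We write $[P]\in\{0,1\}$ for the indicator of a statement $P$, and $\bar b=1-b$ for a bit $b$.

\subsection{Runs}
A non-leaf vertex adjacent to a leaf is \emph{special}. An edge at a leaf can never be marked, so a special vertex never restricts a move. A \emph{run} is a path of unmarked edges whose inner vertices have degree~$2$. An end of a run is \emph{free} if it never restricts a move, and \emph{blocked} if an adjacent arrow forces the direction of the end edge.

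\begin{proposition}[{\cite[Proposition~3.7, Theorem~4.3, Corollary~5.3]{Xu}}]\label{prop:xu}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item A position on a tree splits into a disjunctive sum at its marked edges and its special vertices.
\item A run of $k$ edges has value $k\bmod2$ if both ends are free, and value $k$ if exactly one end is free. If both ends are blocked, its value is $k\bmod 2$ when the two arrows point the same way along the run, and $(k+1)\bmod2$ when they do not and $k\ge1$.
\item The set $\G$ is closed under $\oplus$.
\end{enumerate}
\end{proposition}

\subsection{Legs}
Let $c$ be a non-special vertex of degree $3$. We consider two kinds of \emph{legs} at $c$; all their inner vertices have degree~$2$. The \emph{free leg} $x^*$ is a path of $x$ unmarked edges from $c$ to a special vertex. The \emph{blocked leg} $(k,\delta)$ is a path of $k\ge0$ unmarked edges followed by an arrow, which points towards $c$ if $\delta=\IN$ and away from $c$ if $\delta=\OUT$. A blocked leg is \emph{short} if $k\le1$ and \emph{long} if $k\ge2$. We put
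\[
\pi(k,\delta)=(k+[\delta=\IN])\bmod2 .
\]
Let $\Gamma(A,B,C)$ be the Grundy value of the position formed by three legs at $c$. It is unchanged when all arrows are reversed. Each move replaces one leg and detaches a run. By Proposition~\ref{prop:xu}, the moves are as follows.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item A \emph{cut at $j$} replaces $x^*$ by $(j,\delta)$, where $0\le j<x$ and $\delta$ is arbitrary. The detached run has value $x-1-j$, which we call the \emph{heap} of the cut.
\item A \emph{shortening} replaces $A=(k,\delta)$ by $A'=(k-1,\delta)$, or by $A'=(j,\delta')$ with $0\le j\le k-2$ and $\delta'$ arbitrary. The detached run has value $\pi(A)\oplus\pi(A')\oplus1$.
\end{enumerate}
The only restriction is that the three legs may not all equal $(0,\IN)$, nor all equal $(0,\OUT)$.

\section{Three blocked legs}\label{sec:blocked}

\begin{lemma}\label{lem:blocked}
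Let $A=(k,\alpha)$, $B=(l,\beta)$ and $C=(j,\delta)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $A$ and $B$ are short and $\alpha\ne\beta$, then $\Gamma(A,B,C)=k\oplus l\oplus j$, and $\Gamma(A,B,x^*)\le1$ for every $x$.
\item If $C$ is short and all short legs have the same direction, then
\[\Gamma(A,B,C)=(k+l+j+[\alpha=\beta])\bmod2.\]
\item If all three legs are long, then $\Gamma(A,B,C)=2+\bigl((k-2)\oplus(l-2)\oplus(j-2)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The edge at $c$ of a short leg can only carry the direction of that leg. So $c$ can never become a sink or a source, and the legs are independent runs with a free end at~$c$.

(b) We use induction on $k+l+j$. The claimed value is $f=\pi(A)\oplus\pi(B)\oplus j\oplus1$. By (M2), every move to a position whose value is given by this formula yields the option $\bar f$. The induction hypothesis covers all moves except those creating a short leg opposite to $C$. Say this leg replaces $A$, and apply (a). If $B$ is long, the option is at least $2$. If $B$ is short, then $\beta=\delta$, and (a) agrees with the formula. So every option is $\bar f$ or at least $2$.

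It remains to find the option $\bar f$ when $f=1$. If $A$ and $B$ are long, shorten $A$ to $(0,\delta)$. If just one of them is long, any legal move on it will do. If all legs are short, there is a legal move unless $k+l+j=1$, and in that case $f=0$.

(c) Again we use induction. By (b), a move creating a short leg gives the option $0$ or $1$, and the two directions of an arrow at $c$ give both. Next consider shortening $A$ to length $k'\ge2$, and let $v(k')$ be the value that the formula assigns to the result. For $k'=k-1$ we get the option $v(k')$. For $k'\le k-2$ we get $v(k')$ and $v(k')\oplus1=v(k'\oplus1)$, and here $2\le k'\oplus1<k$. So the options other than $0$ and $1$ are exactly those of Nim with heaps $k-2$, $l-2$, $j-2$, increased by~$2$.
\end{proof}

\section{One free leg}\label{sec:onefree}

In this section $A=(k,\alpha)$ and $B=(l,\beta)$ are blocked legs, and
\[
M_x(A,B)=\Gamma(x^*,A,B),\qquad e=(x+k+l)\bmod2,\qquad \nu=e\oplus[\alpha=\beta].
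\]
We call the value $M_x(A,B)$ \emph{natural} if its parity is $\nu$. Since $\nu\equiv x+1+\pi(A)+\pi(B)\pmod 2$, rule (M2) shows that \emph{a shortening to a position with a natural value gives an option of parity~$\bar\nu$.}

\subsection{A short leg and a long leg}

\begin{lemma}\label{lem:short}
Let $x\ge3$, let $A$ be short, and let $B$ be long.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $M_x(A,B)\ge x-2$.
\item If $x$ is odd, then $M_x(A,B)=x-1+\nu$ or $M_x(A,B)\ge x+1$.
\item Suppose that $l\ge16$, and that $x\in\{5,7\}$ or $x\equiv3\pmod8$. Then $M_x(A,B)$ lies in
\[
\{x-1,x\}\text{ if }k=1,\qquad \{x+1,x+2\}\text{ if }k=0,\ x\ne5,\qquad\{8,9\}\text{ if }k=0,\ x=5.
\]
Reversing one of $\alpha,\beta$ changes it to the other member of this pair.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\alpha=\IN$. By Lemma~\ref{lem:blocked}(b), the cuts at $j\ge2$ give the options $h$ and $h\oplus1$ for $0\le h\le x-3$. This proves (a). From now on $x$ is odd, so these options are $0,\dots,x-2$. The inward cut at $j=1$ also gives one of them. Put
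\[
\sigma(B)=M_x((0,\IN),B),\qquad \tau(B)=M_x((1,\IN),B).
\]

We first record these values for short $B$. If $\beta=\OUT$, they are at most $1$. Otherwise
\begin{equation}\label{eq:small}
\sigma(0,\IN)=x,\qquad\sigma(1,\IN)=\tau(0,\IN)=x+1,\qquad\tau(1,\IN)=x+2.
\end{equation}
Indeed, the first position is a run with one free end. In the other two, Lemma~\ref{lem:blocked} shows that the cuts give exactly $0,\dots,x$, and every shortening gives the preceding value in~\eqref{eq:small}.

Now let $B$ be long. For $\sigma(B)$, the inward cut at $0$ gives $x-1+\pi(B)$, and shortening $B$ to $(0,\IN)$ gives $x-\pi(B)$. So the options of $\sigma(B)$ are
\begin{equation}\label{eq:sigma}
0,\dots,x,\qquad (x-1)\oplus l,\qquad(x-3)\oplus l,\qquad U(B')\oplus1\oplus\pi(B).
\end{equation}
Here the two middle terms come from the outward cuts at $0$ and $1$, the leg $B'$ runs over the shortenings of $B$, and $U(B')=\sigma(B')\oplus\pi(B')$. In particular $\sigma(B)\ge x+1$. For $\tau(B)$, the inward cut at $0$ gives $x-1+\bar\nu$. This proves (b).

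Under the hypotheses of (c), the numbers $x-3,\dots,x+2$, and also $8,9$ when $x=5$, have the same quotient on division by $16$. Nim-adding $l\ge16$ changes this quotient.

For $\tau(B)$, the outward cuts at $0$ and $1$ give $x\oplus l$ and $(x-2)\oplus l$, which therefore miss $\{x-1,x\}$. Shortening $A$ gives $\sigma(B)\ge x+1$. By (b) and the values for short legs, a shortening of $B$ gives $x-1+\bar\nu$ or misses $\{x-1,x\}$. Hence $\tau(B)=x-1+\nu$.

For $\sigma(B)$, put $u=x+1$ if $x\ne5$, and $u=9$ if $x=5$. We claim that $U(B_0)=u$ for some leg $B_0$ of length at most $3$, and that $U$ never takes the value $u\oplus1$. By \eqref{eq:sigma}, a long leg that can be shortened to $B_0$ has $U\ne u\oplus1$, so only the other legs need checking.
\begin{itemize}[leftmargin=*]
\item If $x\ne5$, take $B_0=(1,\IN)$. The other short legs have $U\le x$, and the only long leg to check is $(2,\OUT)$. As $x\equiv3\pmod4$, all its options are at most $x$, so $U(2,\OUT)=x+1$.
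\item If $x=5$, take $B_0=(3,\OUT)$. The short legs have $U\le6$, and \eqref{eq:sigma} gives successively
\[
\begin{array}{c|ccccc}
B&(2,\OUT)&(2,\IN)&(3,\IN)&(3,\OUT)&(4,\IN)\\\hline
\text{options above }5&6&6&7&6,7&6,7\\
\sigma(B)&7&7&6&8&8\\
U(B)&7&6&6&9&9
\end{array}
\]
\end{itemize}
This proves the claim. For $l\ge16$ it follows that $u\oplus1\oplus\pi(B)$ occurs in \eqref{eq:sigma} and $u\oplus\pi(B)$ does not. All lower pairs are filled; for $x=5$, the shortenings to length $2$ fill $\{6,7\}$. So $\sigma(B)=u\oplus\pi(B)$. Both formulas change parity when $\beta$ is reversed, which proves (c).
\end{proof}

\subsection{Two long legs}
Let $A$ and $B$ be long, and put
\[
\mu=(\half k-1)\oplus(\half l-1).
\]
By Lemma~\ref{lem:blocked}(c), a cut at $j\ge2$ gives an option of parity $\bar e$ in the pair $\pr q$, where
\begin{equation}\label{eq:cut}
q=\half{(x-1-j)}\oplus\bigl(1+(\mu\oplus(\half j-1))\bigr).
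\end{equation}
The theory of Nim gives two facts about shortenings that keep both legs long.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item Every $\mu'<\mu$ can be reached by shortening a leg by at least two, with either direction. If the resulting value of $M_x$ lies in $\pr{\mu'}$ and does not depend on that direction, then $\pr{\mu'}$ is filled.
\item The only such shortenings that preserve $\mu$ have the form $(2i+1,\delta)\to(2i,\delta)$. They detach nothing.
\end{enumerate}

\begin{lemma}\label{lem:longfree}
If $A$ and $B$ are long and $k+l<x$, then $M_x(A,B)\in\pr\mu$. In particular $M_x(A,B)\le k+l-3$.
\end{lemma}

\begin{proof}
Let $\varepsilon=x$ if $\mu$ is one of the numbers \eqref{eq:cut}, and $\varepsilon=0$ otherwise; this depends only on $x$ and $\mu$. We show by induction that $M_x(A,B)=2\mu+p$, where $p=(k+l+\varepsilon)\bmod2$.

By Lemmas~\ref{lem:blocked}(b) and~\ref{lem:short}(a), every move creating a short leg gives an option of at least $x-3$, and $x-3>k+l-3\ge2\mu+1$. By (S1), the pairs below $\pr\mu$ are filled. An option in $\pr\mu$ comes from \eqref{eq:cut} or (S2), and in both cases its parity is $\bar p$. If $p=1$, such an option exists, because then $\varepsilon\ne0$ or one of $k,l$ is odd.
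\end{proof}

For $x=5$ and $x=7$ the value is usually natural and lies in a fixed pair. The exceptions occur when the two blocked legs have nearly the same length, and our construction rests on them.

\begin{lemma}\label{lem:table}
For long legs $A$ and $B$, the values $M_5(A,B)$ and $M_7(A,B)$ are as follows.
\[
\begin{array}{ll|ccccc}
&&\mu=0&\mu=1&\mu=2&\mu=3&\mu\ge4\\\hline
M_5&\alpha\ne\beta&e&2+e&2+\nu&2+\nu&2+\nu\\
&\alpha=\beta&e&\ge4&2+\nu&2+\nu&2+\nu\\\hline
M_7&\alpha\ne\beta&e&2+e&4+e&4+e&4+\nu\\
&\alpha=\beta&e&2+e&6+\nu&\ge8&4+\nu
\end{array}
\]
If $k,l\ge16$, the entry ``$\ge4$'' equals $6+e$.
\end{lemma}

\begin{proof}
We use induction on $k+l$. The options are of four kinds.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The cuts at $0$ and $1$ give $x-1+\bar\nu$ and $x-3+\bar\nu$, by Lemma~\ref{lem:blocked}(b).
\item The cuts at $j=2,\dots,x-1$ give options of parity $\bar e$. By \eqref{eq:cut}, the indices of their pairs are
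\[
\begin{array}{c|ccccc}
&\mu=0&\mu=1&\mu=2&\mu=3&\mu\ge4\\\hline
x=5&0,1,2&3,2,1&\ge2&\ge2&\ge2\\
x=7&3,0,3,2,3&0,3,0,1,4&1,2,5,4,1&6,5,2,3,2&\ge4
\end{array}
\]
\item Making $A$ or $B$ short gives $x-1+\bar\nu$ or at least $x+1$, by Lemma~\ref{lem:short}(b).
\item The other shortenings lead to positions covered by the induction hypothesis.
\end{enumerate}
Let $d=(x-3)/2$. The claimed values with $\mu<d$ lie in $\pr\mu$ and do not depend on the directions. All other claimed values are at least $2d$, and those in $\pr d$ are natural. By (S1), the pairs below $\pr{\min(\mu,d)}$ are filled.

If $\mu<d$, then (ii) meets $\pr\mu$, and by (S2) all options in $\pr\mu$ have parity $\bar e$. So the value is $2\mu+e$.

Let $\mu\ge d$. Then $2d+\bar\nu$ is an option by (i), while $2d+\nu$ is an option exactly when $\alpha=\beta$ and (ii) meets $\pr d$. So the value is $2d+\nu$ except in three cases, in each of which $\alpha=\beta$ and $\pr d$ is filled.

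\emph{$x=7$, $\mu=2$.} The pair $\pr3$ is met by (i) and not by (ii), and its options of kinds (i), (iii) and (iv) have parity $\bar\nu$. So the value is $6+\nu$.

\emph{$x=7$, $\mu=3$.} Here (i) and (ii) fill $\pr3$, so the value is at least $8$.

\emph{$x=5$, $\mu=1$.} Here (i) and (ii) fill $\pr2$, and (ii) gives $6+\bar e$. Let $k,l\ge16$. Then (iii) misses $\pr3$ by Lemma~\ref{lem:short}(c), and (iv) meets it only through (S2), in $6+\bar e$. So the value is $6+e$.
\end{proof}

\section{Forks: running backwards and running at half speed}\label{sec:forks}

The \emph{fork sequence} with legs $x$ and $y$ is
\[
F_{x,y}(k)=\Gamma(x^*,y^*,(k,\beta)),\qquad k\ge0.
\]
By reversal it does not depend on $\beta$. We write $F$ when $x,y$ are clear. By (M2), the shortenings give the options
\begin{equation}\label{eq:earlier}
F(k-1),\qquad\text{and}\qquad F(k'),\ F(k')\oplus1\quad(0\le k'\le k-2);
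\end{equation}
compare \cite[Proposition~11.2]{Xu}. We call the cuts of $y^*$ at $j\ge2$ the \emph{main cuts}. They give the options
\[
(y-1-j)\oplus M_x((j,\alpha),(k,\beta)),\qquad\alpha\in\{\IN,\OUT\}.
\]
Throughout this section $a=\half j$ and $b=\half k$, so that for $k\ge2$ Lemma~\ref{lem:table} applies with $\mu=(a-1)\oplus(b-1)$. The next lemma keeps everything else away from the values of interest.

\begin{lemma}\label{lem:harmless}
Let $x\in\{5,7\}$ and $y\ge26$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $F(0),F(1)\ge y-25$.
\item Let $16\le k<y-6$. A cut of $x^*$ at $j\ge2$ gives an option of at most $k+3$. A cut of $x^*$ or $y^*$ at $j\le1$ gives an option of at least $y-11$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k\le1$. By Lemma~\ref{lem:short}(c) there is a number $w\le8$ such that the main cuts at $j\ge16$ give $h\oplus w$ for all $0\le h\le y-17$. These options include $0,\dots,y-26$.

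(b) By Lemma~\ref{lem:longfree}, a cut of $x^*$ at $j\ge2$ gives at most $(x-1-j)+(j+k-3)\le k+3$. By Lemma~\ref{lem:short}(a), a cut of $x^*$ at $j\le1$ gives at least $(y-2)-6$. By Lemma~\ref{lem:short}(c), a cut of $y^*$ at $j\le1$ gives at least $(y-2)-9$.
\end{proof}

\subsection{The fork with a leg of length seven}
Each low pair is normally filled by one part of the long leg. That part fails to fill it when $j$ is close to $k$, and $F(k)$ then drops into the gap. As $k$ grows, the gap moves towards smaller heaps.

\begin{theorem}\label{thm:seven}
Let $y\equiv4\pmod8$, $i\ge4$ and $16i+24<y$. Then the values $F_{7,y}(k)-(y-12-8i)$ for $k=8i+2,\dots,8i+9$ are
\[
1,\ 0,\ 2,\ 3,\ 6,\ 7,\ 13,\ 12 .
\]
\end{theorem}

\begin{proof}
Put $N=y/2-1$, $I=\{4i+1,\dots,4i+4\}$ and $P=N-4i-5$. Then $2P=y-12-8i$, and $P$ is a multiple of $4$. The main cuts have $1\le a\le N$, and their heaps lie in $\pr{N-a}$. If exactly one of $a,b\ge1$ lies in $I$, then $\mu\ge4$, and the two directions of the cut fill $\pr{(N-a)\oplus2}$. For $a\in I$ these pairs are
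\begin{equation}\label{eq:four}
\pr{P},\quad\pr{P+1},\quad\pr{P+3},\quad\pr{P+6}.
\end{equation}
So $F(k)$ avoids these four pairs for $2\le k\le8i+1$. The same is true for $k\le1$ by Lemma~\ref{lem:harmless}(a), since $2P+13\le y-31$.

Now let $b=4i+1+r$ with $0\le r\le3$. The main cuts with $a\notin I$ miss the pairs \eqref{eq:four} and fill all other pairs up to $\pr{P+7}$. Since $k+3\le8i+12<2P$, Lemma~\ref{lem:harmless}(b) shows that the cuts that are not main also miss \eqref{eq:four}.

It remains to consider $a=4i+1+t$ with $0\le t\le3$. The heap lies in $\pr{P+4-t}$, and $\mu=r\oplus t$. By Lemma~\ref{lem:table}, the resulting options are of three types.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For each $t$ there is an option in $\pr{P+((4-t)\oplus\min(\mu,2))}$. Its parity is that of $(y-1-j)+(7+j+k)$, which is the parity of $k$.
\item For $\mu=2$ and $\alpha=\beta$ there is an option in $\pr{P+((4-t)\oplus3)}$.
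\item For $\mu=3$ and $\alpha=\beta$, the heap is nim-added to a number that is at least $8$. This changes its quotient on division by $8$.
\end{enumerate}
The following table lists the indices of these pairs, with $P$ subtracted.
\[
\begin{array}{c|ccc|c}
r&\text{type (1), }t=0,1,2,3&\text{type (2)}&\text{type (3)}&\text{pair of }F(k)\\\hline
0&4,\ 2,\ 0,\ 3&1&\notin[0,3]&0\\
1&5,\ 3,\ 0,\ 3&2&\notin[0,3]&1\\
2&6,\ 1,\ 2,\ 0&7&\notin[0,3]&3\\
3&6,\ 1,\ 3,\ 1&0&\notin[4,7]&6
\end{array}
\]
We justify the last column row by row. Every pair below the stated one is filled, either by a main cut with $a\notin I$ or, through \eqref{eq:earlier}, by an earlier row. For $r=1,2$ no cut meets the stated pair. So $F(2b)$ is its even member, and then $F(2b+1)$ is its odd member. For $r=0,3$ the cuts meet it exactly in the member with the parity of $k$. So $F(2b)$ is its odd member, and then $F(2b+1)$ is its even member.
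\end{proof}

\subsection{The fork with a leg of length five}
For $x=5$ and odd $y$, a gap is available only half of the time. During the other half, the sequence climbs through the unused pairs above~$y$.

\begin{theorem}\label{thm:five}
Let $y\equiv3\pmod8$. There is an even integer $Y$ with $|Y-y|\le17$ such that
\[
F_{5,y}(4i+4)=Y+2i,\qquad F_{5,y}(4i+5)=Y+2i+1
\]
whenever $i\ge19$ and $8i+15<y$.
\end{theorem}

\begin{proof}
Put $N=(y-1)/2$, which is odd, and $J_i=\{2i+1,2i+2\}$ for $i\ge0$. The heap $y-1-j$ lies in $\pr q$ for $j=2(N-q)$ and $j=2(N-q)-1$, that is, for $a=N-q$ and $a=N-q-1$. The main cuts have $0\le q\le N-1$. If $a$ and $b$ lie in different sets $J_i$, then $\mu\ge2$, and the two directions of the cut fill $\pr{q\oplus1}$. Let
\[
Z=\{q\oplus1:0\le q\le N-1\}=\{0,\dots,N-2\}\cup\{N\}.
\]
Both values of $a$ lie in $J_i$ only for $q=N-2i-2$, and then $q\oplus1=c_i:=N-2i-3$.

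Fix $i\ge5$ with $8i+15<y$. The pair $\pr{c_i}$ is filled for $2\le k\le4i+1$, and $2c_i+1=y-4i-6<y-25$. With Lemma~\ref{lem:harmless}(a), this shows that $F(k)\notin\pr{c_i}$ for $k\le4i+1$. For $b\in J_i$ the cuts act as follows.
\begin{itemize}[leftmargin=*]
\item The main cuts with $a\notin J_i$ fill exactly the pairs with index in $Z\setminus\{c_i\}$.
\item For the main cuts with $a\in J_i$ we have $\mu\le1$ and $j,k\ge22$. So $M_5$ has parity $e$ and is at most $7$. The resulting options have the parity of $k+1$ and are at most $y-16$, so their pairs have index in $Z$.
\item The cuts of $5^*$ at $j\ge2$ give at most $k+3\le4i+8<2c_i$.
\item By Lemma~\ref{lem:short}(c), applied to $M_5$ and to $M_y$, the cuts at $j\le1$ fill the pairs with index in a set $E$ that does not depend on $k$ or $i$. These options lie in $[y-11,y+8]$.
\end{itemize}
Together with \eqref{eq:earlier}, this gives $F(4i+2)=2c_i$ and $F(4i+3)=2c_i+1$. From then on $\pr{c_i}$ is filled. Hence $F(4i+4)=2u_i$ and $F(4i+5)=2u_i+1$, where $u_i$ is the least index outside $Z\cup E$ whose pair contains none of $F(0),\dots,F(4i+3)$.

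Thus $u_5,u_6,\dots$ list in increasing order the indices outside one fixed set. That set consists of $Z$, $E$ and the indices of $F(0),\dots,F(21)$. It contains $[0,N-2]$, and it is contained in $[0,N+13]$ because $F(k)\le5+y+k$. Therefore $N+14\le u_{19}\le N+28$, and $u_i=u_{19}+i-19$ for $i\ge19$. Take $Y=2(u_{19}-19)$, which lies in $[y-11,y+17]$.
\end{proof}

\section{Trees with large Grundy values}\label{sec:large}

We first make the Gray code argument precise.

\begin{lemma}[Overtaking]\label{lem:cover}
Let $p,q,v\ge0$ be integers with $v\equiv p\oplus q\pmod4$. There is an integer $n$ with $|4n+p-q|\le v$ such that $(8n+p)\oplus(4n+q)=v$, provided that $8n+p$ and $4n+q$ are non-negative.
\end{lemma}

\begin{proof}
Let $K\ge4$ be a power of two with $K>v$. For an integer $n$, let $r_1,r_2\in[0,K)$ be the residues of $8n+p$ and $4n+q$ modulo $K$. The two lowest bits of $r_1\oplus r_2$ are always those of $v$. If $2^{j+2}<K$, then adding $2^j$ to $n$ flips the bit of weight $2^{j+2}$ in $r_1\oplus r_2$ and preserves all lower bits. So we can choose $n$, one bit at a time, with $r_1\oplus r_2=v$.

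Adding $K/4$ to $n$ preserves $r_1$ and $r_2$, and increases $(8n+p)-(4n+q)$ by $K$. So we may also arrange that this difference equals $r_1-r_2$. Then $8n+p$ and $4n+q$ have the same quotient on division by $K$, so their nim-sum is $v$. Finally $|r_1-r_2|\le r_1\oplus r_2=v$.
\end{proof}

As in~\cite{Xu}, let $H(x,y\,|\,\ell\,|\,x',y')$ be the tree in which a \emph{middle path} of $\ell$ edges joins a vertex with free legs of lengths $x,y$ to a vertex with free legs of lengths $x',y'$. Counting the leaf beyond each leg, it has $x+y+\ell+x'+y'+5$ vertices.

\begin{theorem}\label{thm:large}
Let $s\ge26$ be even, and let
\[
T_s=H(7,\,44s+4\,|\,16s+1\,|\,5,\,32s+3),
\]
a tree with $92s+25$ vertices. For every $0\le v\le4s-100$, some first move on the middle path leads to a position of value $v$. Hence $\gv(T_s)>4s-100$.
\end{theorem}

\begin{proof}
Put $y=44s+4\equiv4\pmod 8$ and $y'=32s+3\equiv3\pmod8$. The moves on the middle path give the options
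\[
F_{7,y}(k)\oplus F_{5,y'}(k'),\qquad k+k'=16s .
\]
Let $Y$ be the even integer that Theorem~\ref{thm:five} provides for $y'$. Put $X=36s-8$ and $W=Y+4s-4$. Then $X$ is a multiple of $4$, $W$ is even, and $|X-W|=|y'-7-Y|\le24$.

For an integer $n$ with $|n|\le s-16$, let $i=s-n$ and $i'=4s-2i-2$. Then $16\le i\le2s-16$ and $30\le i'\le4s-34$. So Theorem~\ref{thm:seven} applies to $i$, and Theorem~\ref{thm:five} applies to $i'$ and $i'-1$. We obtain four moves; the last two columns give their values modulo~$4$.
\[
\begin{array}{cc|ll|cc}
k&k'&F_{7,y}(k)&F_{5,y'}(k')&W\equiv0&W\equiv2\\\hline
8i+3&4i'+5&8n+X&4n+W+1&1&3\\
8i+4&4i'+4&8n+X+2&4n+W&2&0\\
8i+7&4i'+1&8n+X+7&4n+W-1&0&2\\
8i+8&4i'&8n+X+13&4n+W-2&3&1
\end{array}
\]
All four residues occur in either case. Choose the row that matches $v$, and write its two entries as $8n+p$ and $4n+q$. Then $|p-q|\le24+15$. The integer $n$ supplied by Lemma~\ref{lem:cover} satisfies $|4n|\le v+39\le4s-61$, so $|n|\le s-16$. For this $n$ the two entries are Grundy values, hence non-negative, and their nim-sum is $v$.
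\end{proof}

\begin{proof}[Proof of parts \textup{(A)--(C)} of the Main Theorem]
(A) Let $s$ be the least even integer with $4s\ge g+99$. Then $s\ge26$ and $\gv(T_s)\ge g$. Since $4s\le g+106$, the tree $T_s$ has at most $23(g+106)+25<23g+2500$ vertices.

(B) Adding leaves at a special vertex does not change the game, so (A) gives the lower bound. For the upper bound, $\gv(T)\le\m(T)\le n-3$.

(C) For $r\ge9$ we have $23\cdot2^r+2500<2^{r+5}$. So the tree that (A) provides for $g=2^r$ has its value in $[2^r,2^{r+5})$. Applying this to the exponents $9,14,19,\dots$ gives $\lfloor(r-9)/5\rfloor$ elements of $\G$ below $2^r$ with distinct leading bits. The nim-sums of their subsets are distinct, and lie in $\G$ by Proposition~\ref{prop:xu}(c).
\end{proof}

\section{Random trees}\label{sec:random}

To prove (D) we exchange one small branch of a large tree for another, an idea that goes back to Schwenk~\cite{Schwenk}. Symmetries are handled in the standard way, by counting labelled trees together with an automorphism; see for instance~\cite{Stufler}.

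We use the following results of P\'olya~\cite{Polya} and Otter~\cite{Otter}. The generating function $R(z)$ of unlabelled rooted trees satisfies
\begin{equation}\label{eq:polya}
R(z)=z\,\varphi(z)\exp R(z),\qquad\text{where}\quad\varphi(z)=\exp\sum_{k\ge2}R(z^k)/k .
\end{equation}
Its radius of convergence $\rho$ lies in $(0,1)$, and $R(\rho)=1$. The number $t_n$ of unlabelled trees with $n$ vertices is asymptotic to a positive constant times $\rho^{-n}n^{-5/2}$. Note that $\varphi$ converges for $|z|<\sqrt\rho$.

Let $\Omega_n$ be the set of all $(T,\psi)$, where $T$ is a tree on $\{1,\dots,n\}$ and $\psi$ is an automorphism of $T$. Each unlabelled tree arises from exactly $n!$ elements of $\Omega_n$. Fix distinct rooted trees $L_1,\dots,L_M$ on $\{1,\dots,s\}$. A \emph{branch} of $T$ is a component left by deleting one edge, rooted at its end of that edge. A \emph{slot} of $(T,\psi)$ is a branch that is fixed pointwise by $\psi$ and becomes one of the $L_j$ when its vertices are renumbered in increasing order.

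\begin{lemma}\label{lem:slot}
The proportion of elements of $\Omega_n$ without a slot tends to $0$.
\end{lemma}

\begin{proof}
If $\psi$ fixes no vertex, then $T$ consists of two copies of a rooted tree joined by an edge. There are $O(\rho^{-n/2})=o(t_n)$ such unlabelled trees. In all other cases we root $T$ at a fixed vertex.

Labelled rooted trees with a root-preserving automorphism have exponential generating function $R(z)$. Such an object consists of the root, a set of objects of the same kind at the fixed children, and the part hanging from the other children. By \eqref{eq:polya}, the last part has exponential generating function $\varphi(z)$.

Call such an object \emph{bad} if there is no vertex whose subtree of descendants, including the vertex itself, is fixed pointwise and becomes some $L_j$ on renumbering. The exponential generating function $Q$ of the bad objects satisfies
\[
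Q(z)=z\,\varphi(z)\exp Q(z)-Mz^s/s!,
\]
where the last term removes the objects in which only the root violates the condition. Let $Q_N$ be the sum of the terms of $Q$ of degree at most $N$. We have $Q_s(\rho)<R(\rho)=1$ and $\rho\,\varphi(\rho)\exp(1)=1$. By continuity there is $z_1>\rho$ with
\[
Q_s(z_1)\le1\qquad\text{and}\qquad z_1\varphi(z_1)\exp(1)-Mz_1^s/s!\le1 .
\]
For $N\ge s$ we have $Q_{N+1}\le z\varphi\exp Q_N-Mz^s/s!$ coefficientwise. By induction $Q_N(z_1)\le1$ for all $N$. So there are at most $n!\,z_1^{-n}=o(n!\,t_n)$ bad objects on $n$ vertices. For $n>s$, an element of $\Omega_n$ without a slot is bad once it is rooted at a fixed vertex.
\end{proof}

\begin{proof}[Proof of part \textup{(D)} of the Main Theorem]
For $n>2s$, distinct branches with $s$ vertices are disjoint. If $(T,\psi)$ has slots, take the one whose least vertex is smallest. Replace it by each of $L_1,\dots,L_M$ in turn, on the same vertices and with the root joined to the same outside vertex. Then $\psi$ is still an automorphism, and the vertex sets of the slots are unchanged. This divides the elements of $\Omega_n$ that have a slot into classes of size $M$.

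Given $M$, use (A) to choose $M$ trees whose values are positive and lie in distinct pairs. Root each at a special vertex, and attach a new path at the root so that all of them have the same number $s$ of vertices. Take these as $L_1,\dots,L_M$. In a tree containing $L_j$ as a branch, the game splits at the root of $L_j$. The new path contributes $0$ or $1$, and the part outside the branch contributes a value independent of $j$. So the $M$ trees in a class have distinct values, and Lemma~\ref{lem:slot} gives $\max_v\Pr(\gv(T)=v)\le1/M+o(1)$. As $M$ is arbitrary, this maximum tends to $0$.

Next take $M=2$, and let $L_1$ and $L_2$ be the path with three vertices, rooted at an end and at the middle respectively. The two trees in a class differ by one in their number of leaves, and hence in $\m$. So $\Pr(\m(T)\text{ is even})\to1/2$. When $\gv(T)\ne0$, which holds with probability tending to $1$, the tree $T$ violates the parity conjecture exactly if $\m(T)$ is even.
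\end{proof}

\section{Conjectures and open problems}\label{sec:open}

The second assertion of Conjecture~\ref{conj:xu} remains open. As Xu observed, it is equivalent to $\G$ meeting every interval $[2^r,2^{r+1})$, whereas we obtain the intervals $[2^r,2^{r+5})$. What is missing is a good upper bound for $\gv(T_s)$. A first move on one of the two long legs leaves both branch vertices in the same component, and we have not evaluated those positions.

Our construction uses one branch vertex to reverse a sequence and another to slow a sequence down. The computations in~\cite{Xu} suggest that a single branch vertex may be enough.

\begin{question}
Are the Grundy values of three-legged spiders unbounded?
\end{question}

\begin{question}
Does $\gamma(n)/n$ converge, and if so, to what limit?
\end{question}

\begin{thebibliography}{10}

\bibitem{Alvarado} R.~Alvarado et al., \emph{The Game of Cycles}, Amer. Math. Monthly \textbf{128} (2021), 868--887.

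\bibitem{FZ} R.~Fokkink and J.~Zandee, \emph{Some remarks on the Game of Cycles}, Recreational Math. Magazine (2024), 111--118; arXiv:2209.14771.

\bibitem{Mathews} B.~G. Mathews, \emph{The Game of Arrows on 3-legged spider graphs}, arXiv:2110.08738.

\bibitem{Otter} R.~Otter, \emph{The number of trees}, Ann. of Math. (2) \textbf{49} (1948), 583--599.

\bibitem{Polya} G.~P\'olya, \emph{Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und chemische Verbindungen}, Acta Math. \textbf{68} (1937), 145--254.

\bibitem{Schwenk} A.~J. Schwenk, \emph{Almost all trees are cospectral}, in: New Directions in the Theory of Graphs, Academic Press, 1973, 275--307.

\bibitem{Siegel} A.~N. Siegel, \emph{Combinatorial Game Theory}, Graduate Studies in Mathematics 146, Amer. Math. Soc., 2013.

\bibitem{Stufler} B.~Stufler, \emph{Probabilistic enumeration and equivalence of nonisomorphic trees}, arXiv:2305.16453.

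\bibitem{Su} F.~Su, \emph{Mathematics for Human Flourishing}, Yale University Press, 2020.

\bibitem{Xu} M.~Xu, \emph{Nim heaps in the Game of Cycles: the parity conjecture fails on trees}, arXiv:2610.15145 (2026).

\end{thebibliography}

\end{document}
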